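\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=30mm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand\cO{\mathcal{O}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cT{\mathcal{T}}
\newcommand\Db{\mathrm{D}^b}
\newcommand\RR{\mathbf{R}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\nth[1][n]{{#1}^{\text{th}}}
\DeclareMathOperator{\Hom}{Hom}
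\DeclareMathOperator{\QCoh}{QCoh}
\DeclareMathOperator{\Spec}{Spec}

\title{A short proof of periodicity for root stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Bodzenta and Donovan, the derived category of the $\nth$ root stack of a scheme along an effective Cartier divisor has a $2n$-periodic semiorthogonal decomposition. We give a short proof. An object on the root stack determines a chain of objects on the scheme, and the right orthogonal of each component is defined by a single condition on this chain: one term vanishes, or one arrow is invertible. Semiorthogonality and generation can then both be read off. The argument applies to any noetherian scheme.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be an effective Cartier divisor on a scheme $X$. The derived category of the root stack $\sqrt[n]{X/D}$ decomposes into one copy of $\Db(X)$ and $n-1$ copies of $\Db(D)$. A.~Bodzenta and W.~Donovan proved that, once the copies of $\Db(D)$ are grouped together, this decomposition is $2n$-periodic \cite[Theorem~4.3]{BD}. In this paper we derive their theorem, including the existence of the decomposition, from a single short exact sequence of sheaves on~$X$.

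\subsection{Periodicity and spherical functors}

A semiorthogonal decomposition with two components is $N$-periodic if it is restored by $N$ successive mutations, see Definition~\ref{def.periodic}. D.~Halpern-Leistner and I.~Shipman \cite{HLS} related the case $N=4$ to spherical functors. T.~Dyckerhoff, M.~Kapranov and V.~Schechtman \cite{DKS} extended this to all $N$ by introducing $N$-spherical functors. Root stacks therefore provide geometric examples of such functors. As reported in~\cite{BD}, their periodicity was also discussed by A.~Bondal in a talk on work with T.~Logvinenko.

\subsection{Decompositions of root stacks}\label{sec.earlier}

The decomposition is due to A.~Ishii and K.~Ueda in the smooth case \cite[Theorem~1.6]{IU}. More general versions were obtained by D.~Bergh, V.~Lunts and O.~Schn\"urer for perfect complexes \cite[Theorem~4.7]{BLS}, by Bergh and Schn\"urer through conservative descent~\cite{BS}, and by Y.~Zhao through a resolution of the diagonal~\cite{Zha}.

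The proof of periodicity in \cite{BD} presents $X$ and $\sqrt[n]{X/D}$ as two GIT quotients of one scheme and applies the window theorems of~\cite{HL}. Recently S.~Garg, R.~Li and Y.~Okitani \cite{GLO} gave further proofs in characteristic zero. One proceeds by $\infty$-categorical base change from $[\mathbb{A}^1/\mathbb{G}_m]$, and another by comparison with the relative Waldhausen construction of a spherical functor. For hereditary orders on curves, T.~Baumann proved the analogous statement using the Serre functor \cite[Theorem~4.16]{Bau}.

The closest argument to ours, and the shortest we know, is that of A.~Kuznetsov and A.~Perry \cite[Theorem~4.1]{KP}. They treat cyclic covers of varieties, which amounts to assuming that $\cO_X(D)$ has an $\nth$ root, and they obtain the same orthogonality relations as we do. Writing $i$ for the embedding of the ramification divisor, their proof uses
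\begin{itemize}
\item the triangle of Bondal and D.~Orlov describing $i^*i_*$ \cite[Lemma~3.3]{BO},
\item the duality formula expressing $i^!$ through $i^*$,
\item the splitting by characters of the equivariant derived category of the divisor,
\item a separate argument for generation, by Galois descent away from the divisor and filtration of sheaves supported on it.
\end{itemize}
We need none of these four steps. The first is particularly worth avoiding, as it is the main point in showing that pushforward from a divisor is spherical, and this is what the theorem recovers for $n=2$.

\subsection{Parabolic sheaves}

Twisting an object $F$ on the root stack by powers of the universal line bundle, and pushing forward to $X$, gives a chain
\[
F_0\longrightarrow F_1\longrightarrow\dots\longrightarrow F_{n-1}.
\]
The embeddings of $\Db(X)$ have as right adjoints the \emph{terms} of this chain. The embeddings of $\Db(D)$ have as right adjoints the \emph{fibers of its arrows}. Full faithfulness and semiorthogonality follow by looking at the chains of the embedded objects. Generation becomes the remark that a chain of isomorphisms with one zero term is zero.

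The chain is the parabolic sheaf attached to $F$ by N.~Borne and A.~Vistoli \cite{Bor,BV}, although we do not need their equivalence of categories. Parabolic sheaves have been applied to semiorthogonal decompositions by S.~Scherotzke, N.~Sibilla and M.~Talpo~\cite{SST}. Y.~Liu and Y.~Shen use them to compute the components of a torsion-free sheaf on a surface root stack~\cite{LS}. Similar chains underlie the periodic ladders of S.~Ruan for weighted projective lines~\cite{Rua}.

\subsection{Results}

Take $X$ noetherian and $n\geq2$, and put $Y=\sqrt[n]{X/D}$. Let $p\colon Y\to X$ be the projection, let $i\colon E\to Y$ be the zero locus of the universal section, and let $q\colon E\to D$ be the map induced by $p$. The inverse of the universal line bundle is denoted by $\cO\tw{1}$. For $k\in\mathbb{Z}$ set
\begin{equation}\label{eq.components}
\cA_k=p^*\Db(X)\otimes\cO\tw{k},\qquad \cB_k=i_*q^*\Db(D)\otimes\cO\tw{k}.
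\end{equation}

\begin{theorem}[Proposition~\ref{prop.orthogonals}, Theorem~\ref{thm.sod}]
The functors $p^*$ and $i_*q^*$ are fully faithful, and for each $0\leq m\leq n-1$ there is a semiorthogonal decomposition
\[
\Db(Y)=\big\langle \cB_0,\dots,\cB_{m-1},\,\cA_m,\,\cB_m,\dots,\cB_{n-2}\big\rangle.
\]
\end{theorem}

Periodicity comes from comparing the cases $m=0$ and $m=n-1$. In this short last step we follow~\cite{BD}.

\begin{theorem}[Theorem~\ref{thm.periodic}]
Let $\cD=\langle\cB_0,\dots,\cB_{n-2}\rangle$. The decomposition
\[
\Db(Y)=\big\langle p^*\Db(X),\,\cD\big\rangle
\]
is $2n$-periodic.
\end{theorem}

\begin{remark}
In \cite{BD} the scheme $X$ is also assumed to be reduced and separated, and to lie over an algebraically closed field of characteristic zero. We do not use these assumptions. The decompositions are already known without them, see \cite[Theorem~1.1]{Zha}, so our contribution is the proof.
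\end{remark}

\subsection*{Notation}
The bounded derived category of coherent sheaves on a noetherian scheme or algebraic stack $Z$ is $\Db(Z)$. Subcategories are full and closed under isomorphism. The right orthogonal $\cC^\perp$ consists of those $F$ with $\Hom(\cC,F)=0$, and the left orthogonal ${}^\perp\cC$ is defined dually. In a decomposition $\langle\cA,\cB\rangle$ we have $\cA=\cB^\perp$ and $\cB={}^\perp\cA$. Congruences are modulo~$n$.

\section{Sheaves on root stacks as graded modules}

In this section all functors are between abelian categories of quasi-coherent sheaves.

\subsection{Root stacks}

Fix a noetherian scheme $X$, an effective Cartier divisor $i_D\colon D\to X$ with canonical section $s\colon\cO_X\to\cO_X(D)$, and an integer $n\geq2$.

\begin{definition}\cite{Cad,AGV}
The \emph{root stack} $p\colon Y=\sqrt[n]{X/D}\to X$ assigns to $g\colon T\to X$ the groupoid of triples consisting of a line bundle $L$ on $T$, a section $t$ of~$L$, and an isomorphism $L^{\otimes n}\simeq g^*\cO_X(D)$ taking $t^n$ to $g^*s$.
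\end{definition}

This is a noetherian algebraic stack. Write $\cL$ and $z$ for the universal line bundle and section, and $i\colon E\to Y$ for the zero locus of $z$. If $t=0$ then $g$ factors through~$D$. Hence $E$ is the stack $\sqrt[n]{\cO_D(D)}$ of $\nth$ roots of the line bundle $\cO_D(D)$, and its projection $q\colon E\to D$ satisfies $pi=i_Dq$. We put $F\tw{k}=F\otimes\cL^{-k}$, so that $z$ is a section of $\cO\tw{-1}$, as in~\cite{BD}.

\subsection{Local description}\label{sec.local}

Take an open subset $U=\Spec A$ of $X$ and a trivialization of $\cO_X(D)|_U$, under which $s$ becomes $f\in A$. The trivializations of $\cL$ whose $\nth$ power is the given one form a $\mu_n$-torsor over $p^{-1}(U)$ in the flat topology. A point of this torsor is a point of $U$ together with an $\nth$ root of $f$. This gives the standard chart
\[
p^{-1}(U)\simeq[\Spec\widetilde A/\mu_n],\qquad
\widetilde A=A[z]/(z^n-f)=A\oplus Az\oplus\dots\oplus Az^{n-1}.
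\]
In any characteristic, quasi-coherent sheaves on this chart are $\mathbb{Z}/n$-graded $\widetilde A$-modules, with $\deg z=1$, and coherent sheaves are the finitely generated ones. Here $p_*$ takes the degree zero part, $p^*M=M\otimes_A\widetilde A$, and tensoring with $\cL$ moves degree $k+1$ to degree~$k$. As $\widetilde A/(z)=A/(f)$, the sheaf $i_*q^*G$ is the module $G$ placed in degree zero, with $z$ acting as zero.

\subsection{The chain of a sheaf}

For $F\in\QCoh(Y)$ and $k\in\mathbb{Z}$ put
\[
F_k=p_*(F\otimes\cL^{k})\in\QCoh(X).
\]
On a chart this is the degree $k$ part of $F$. The universal section gives natural maps $z\colon F_k\to F_{k+1}$. The projection formula gives $F_{k-n}\simeq F_k(-D)$, and under this isomorphism
\begin{equation}\label{eq.zn}
\big(z^n\colon F_{k-n}\to F_k\big)=\big(s\colon F_k(-D)\to F_k\big).
\end{equation}
In the other direction, for $M\in\QCoh(X)$ and $G\in\QCoh(D)$ put
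\[
P_kM=(p^*M)\tw{k},\qquad S_kG=(i_*q^*G)\tw{k}.
\]

\begin{lemma}\label{lem.chains}
The functors $(-)_k$, $P_k$ and $S_k$ are exact and preserve coherence. They have the following properties.
\begin{enumerate}
\item If $F_0=\dots=F_{n-1}=0$ then $F=0$.
\item The unit $M\to(P_mM)_m$ is invertible, and so is $z\colon(P_mM)_k\to(P_mM)_{k+1}$ for $k\not\equiv m-1$.
\item The natural map $i_{D*}G\to i_{D*}q_*q^*G=(S_mG)_m$ is invertible, and $(S_mG)_k=0$ for $k\not\equiv m$.
\item The right adjoint of $P_k$ is $(-)_k$. The functor $S_k$ has a right adjoint $K_k$ given by
\[
i_{D*}K_kF=\ker(z\colon F_k\to F_{k+1}),
\]
with unit induced by the isomorphism in \textup{(3)}.
\end{enumerate}
\end{lemma}

\begin{proof}
Everything except (4) can be checked on a chart. There $F$ is the sum of its parts of degrees $0,\dots,n-1$. The module $P_mM$ has parts $M,Mz,\dots,Mz^{n-1}$ in degrees $m,\dots,m+n-1$, and $S_mG$ is $G$ in degree $m$. The claims follow.

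In (4), the first statement is the adjunction $p^*\dashv p_*$. For the second, the kernel is locally killed by $z^n=f$, so it is a sheaf on $D$. Given $\phi\colon S_kG\to F$, the map $\phi_k\colon i_{D*}G\to F_k$ lands in this kernel, because $(S_kG)_{k+1}=0$. We get a natural map
\[
\Hom(S_kG,F)\to\Hom(G,K_kF),\qquad\phi\mapsto\phi_k.
\]
On a chart it is bijective, since a graded $\widetilde A$-linear map $S_kG\to F$ is just an $A$-linear map $G\to F_k$ with image killed by $z$. Both sides form sheaves on $X$, so it is bijective globally. Taking $\phi=\mathrm{id}$ gives the unit.
\end{proof}

\begin{example}
In degrees $0,\dots,n$ the chains of $p^*M$ and $i_*q^*G$ are as follows.
\[
\begin{array}{ccccccccc}
M&\xrightarrow{\ \sim\ }&M&\xrightarrow{\ \sim\ }&\cdots&\xrightarrow{\ \sim\ }&M&\xrightarrow{\ s\ }&M(D)\\[1ex]
i_{D*}G&\longrightarrow&0&\longrightarrow&\cdots&\longrightarrow&0&\longrightarrow&i_{D*}G(D)
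\end{array}
\]
\end{example}

\section{Derived category of the root stack}

We collect the general facts that we use, and then derive the functors of Lemma~\ref{lem.chains}.

\subsection{Adjoints and decompositions}\label{sec.general}

The following three facts are standard.
\begin{itemize}
\item[(A)] On a noetherian algebraic stack $Z$, the category $\QCoh(Z)$ has enough injectives \cite[Tag~0781]{Sta}, and each object is the union of its coherent subsheaves \cite[Proposition~15.4]{LMB}. Hence, as in \cite[Proposition~3.5]{Huy}, we may identify $\Db(Z)$ with the subcategory of $\mathrm{D}^+(\QCoh(Z))$ of complexes with bounded coherent cohomology.
\item[(B)] Let $\Phi$ be an exact functor between abelian categories with enough injectives, and let $\Psi$ be right adjoint to it. Then $\Psi$ preserves injectives, and so $\Phi\dashv\RR\Psi$ on~$\mathrm{D}^+$. The unit is $G\to\Psi\Phi G\to\Psi I$, where $\Phi G\to I$ is an injective resolution.
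\item[(C)] On a noetherian scheme $X$, every quasi-coherent sheaf embeds in a quasi-coherent sheaf which is injective as an $\cO_X$-module \cite[Theorem~II.7.18]{Har}. An injective object $J$ of $\QCoh(X)$ is therefore a summand of such a sheaf, so $\mathcal{H}om(-,J)$ is exact.
\end{itemize}

We also use the familiar criterion below, which goes back to \cite{Bon}.

\begin{lemma}\label{lem.criterion}
Let $\cC_1,\dots,\cC_r$ be triangulated subcategories of a triangulated category~$\cT$ whose inclusions have right adjoints. If $\cC_a\subset\cC_b^\perp$ for $a<b$, and $\bigcap_a\cC_a^\perp=0$, then $\cT=\langle\cC_1,\dots,\cC_r\rangle$.
\end{lemma}

\begin{proof}
Start with any object $F^r$. For $a=r,\dots,1$ let $C^a\to F^a$ be the counit for~$\cC_a$, and let $F^{a-1}\in\cC_a^\perp$ be its cone. For $b>a$ both $C^a$ and, by induction, $F^a$ lie in~$\cC_b^\perp$, hence so does $F^{a-1}$. Thus $F^0=0$, and $F^r$ is an iterated extension of the $C^a$.
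\end{proof}

\subsection{Decompositions of $\Db(Y)$}

The following is the key step. It is the only place where we use that $s$ is injective.

\begin{lemma}\label{lem.key}
For an injective object $I$ of $\QCoh(Y)$ and any $k$, the sequence
\[
0\to i_{D*}K_kI\to I_k\xrightarrow{\ z\ }I_{k+1}\to0
\]
is exact.
\end{lemma}

\begin{proof}
Only surjectivity needs proof. The sheaf $J=I_{k+1}$ is injective by (B), as $P_{k+1}$ is exact. By (C), applying $\mathcal{H}om(-,J)$ to $s\colon\cO_X\hookrightarrow\cO_X(D)$ gives a surjection $s\colon J(-D)\to J$. By \eqref{eq.zn}, this surjection factors through $z\colon I_k\to I_{k+1}$.
\end{proof}

The functors $(-)_k$, $P_k$ and $S_k$ are exact, so they act termwise on bounded derived categories, and parts (1)--(3) of Lemma~\ref{lem.chains} remain true there. The essential images of $P_k$ and $S_k$ are the subcategories $\cA_k$ and $\cB_k$ of \eqref{eq.components}.

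\begin{proposition}\label{prop.orthogonals}
The functors $P_k\colon\Db(X)\to\Db(Y)$ and $S_k\colon\Db(D)\to\Db(Y)$ are fully faithful and have right adjoints. Moreover
\begin{align*}
\cA_k^\perp&=\{F\mid F_k=0\},\\
\cB_k^\perp&=\{F\mid z\colon F_k\to F_{k+1}\text{ is an isomorphism}\}.
\end{align*}
\end{proposition}

\begin{proof}
A functor with a right adjoint is fully faithful if the unit is invertible, and the right orthogonal of its image is the kernel of the adjoint. The claims for $P_k$ thus follow from (B) and Lemma~\ref{lem.chains}(2),(4).

For $S_k$, take $F\in\Db(Y)$ and an injective resolution $F\to I$. Lemma~\ref{lem.key}, applied to each term of $I$, gives an exact triangle
\begin{equation}\label{eq.triangle}
i_{D*}\RR K_kF\xrightarrow{\ e\ }F_k\xrightarrow{\ z\ }F_{k+1}\to.
\end{equation}
The functor $i_{D*}$ is exact and faithful on sheaves, and reflects coherence. Hence $\RR K_kF$ lies in $\Db(D)$, and it vanishes precisely when $z$ is invertible. By (A) and~(B), the functor $\RR K_k$ is right adjoint to $S_k$, which gives the formula for $\cB_k^\perp$.

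Now let $F=S_kG$, and let $u\colon G\to\RR K_kF$ be the unit. As $n\geq2$ we have $F_{k+1}=0$, so $e$ is invertible. By (B) and Lemma~\ref{lem.chains}(4), the composite $e\circ i_{D*}u$ is represented by $i_{D*}G\xrightarrow{\sim}F_k\to I_k$, which is a quasi-isomorphism. Therefore $i_{D*}u$ is invertible, and so is $u$.
\end{proof}

\begin{remark}
For $k=0$, the triangle \eqref{eq.triangle} is the pushforward to $X$ of the usual triangle $i_*i^!F\to F\to F(E)\to$. Constructing it on $X$ means that we never need the functor $i^!$ or the derived category of $E$.
\end{remark}

\begin{theorem}\label{thm.sod}
For each $0\leq m\leq n-1$ there is a semiorthogonal decomposition
\[
\Db(Y)=\big\langle \cB_0,\dots,\cB_{m-1},\,\cA_m,\,\cB_m,\dots,\cB_{n-2}\big\rangle.
\]
\end{theorem}

\begin{proof}
We apply Lemma~\ref{lem.criterion}, using the adjoints and orthogonals found in Proposition~\ref{prop.orthogonals}.

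\smallskip
\emph{Semiorthogonality.} If $F\in\cB_j$ with $0\leq j\leq n-2$, then $F_{j+1}=\dots=F_{n-1}=0$ by Lemma~\ref{lem.chains}(3). So $F\in\cB_k^\perp$ for $j<k\leq n-2$, and $F\in\cA_m^\perp$ if $j<m$. If $F\in\cA_m$, then the arrows $F_m\to\dots\to F_{n-1}$ are invertible by Lemma~\ref{lem.chains}(2). So $F\in\cB_k^\perp$ for $m\leq k\leq n-2$.

\smallskip
\emph{Generation.} Suppose that $F$ is right orthogonal to every component. Then all arrows in $F_0\to\dots\to F_{n-1}$ are invertible, and $F_m=0$. Hence $F=0$ by Lemma~\ref{lem.chains}(1).
\end{proof}

\section{Periodic semiorthogonal decompositions}

The \emph{right dual} of a semiorthogonal decomposition $\cT=\langle\cA,\cB\rangle$ is $\langle\cB,{}^\perp\cB\rangle$, and its \emph{left dual} is $\langle\cA^\perp,\cA\rangle$. Both are decompositions of $\cT$ when $\cA$ and $\cB$ are admissible, meaning that their inclusions have adjoints on both sides.

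\begin{definition}\label{def.periodic}\cite[Section~4.2]{DKS}, \cite[Definition~4.2]{BD}
A decomposition $\langle\cA,\cB\rangle$ is \emph{$N$-periodic} if all its iterated left and right duals exist, and its $\nth[N]$ right dual equals $\langle\cA,\cB\rangle$.
\end{definition}

\begin{theorem}\label{thm.periodic}
Let $\cD=\langle\cB_0,\dots,\cB_{n-2}\rangle$. The decomposition
\begin{equation}\label{eq.main}
\Db(Y)=\big\langle p^*\Db(X),\,\cD\big\rangle
\end{equation}
is $2n$-periodic.
\end{theorem}

\begin{proof}
Since $\cO\tw{n}\simeq p^*\cO_X(-D)$, we have $\cA_{k+n}=\cA_k$ for all $k$. The cases $m=0$ and $m=n-1$ of Theorem~\ref{thm.sod} therefore read
\[
\Db(Y)=\langle\cA_0,\cD\rangle=\langle\cD,\cA_{-1}\rangle.
\]
For $r\in\mathbb{Z}$ put $\cC_{2r}=\cA_{-r}$ and $\cC_{2r+1}=\cD\tw{-r}$. Twisting the two decompositions above by $\cO\tw{-r}$ shows that $\Db(Y)=\langle\cC_j,\cC_{j+1}\rangle$ for every $j\in\mathbb{Z}$. Each $\cC_j$ occurs both as a first and as a second component, so it is admissible, and these decompositions are the iterated left and right duals of \eqref{eq.main}. Finally $\cC_{2n}=\cA_{-n}=\cC_0$, and taking left orthogonals gives $\cC_{2n+1}=\cC_1$.
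\end{proof}

\begin{remark}
If $D$ is nonempty then $2n$ is the least period, because $\cO_Y$ lies in $\cC_0$ but in no $\cC_j$ with $0<j<2n$. Indeed, for odd $j$ the category $\cC_j=\cC_{j+1}^\perp$ is defined by the vanishing of some $F_k$, whereas each $(\cO_Y)_k$ is a line bundle. For even $j$ in this range, objects of $\cC_j$ have $F_{-1}\to F_0$ invertible by Lemma~\ref{lem.chains}(2), whereas for $\cO_Y$ this arrow is locally multiplication by $f$.
\end{remark}

The \emph{gluing functor} of $\langle\cA,\cB\rangle$ is, up to a conventional shift, the restriction to $\cB$ of the right adjoint to the inclusion of $\cA$. In \cite{BD} it is called \emph{triangle-spherical} when the decomposition is $4$-periodic. We recover \cite[Proposition~4.4, Corollary~1.5]{BD}.

\begin{corollary}
The gluing functor of \eqref{eq.main} is $i_{D*}$ on $\cB_0\simeq\Db(D)$, and is zero on $\cB_1,\dots,\cB_{n-2}$. In particular, $i_{D*}\colon\Db(D)\to\Db(X)$ is triangle-spherical.
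\end{corollary}

\begin{proof}
The gluing functor is $F\mapsto F_0$, so the first claim is Lemma~\ref{lem.chains}(3). The second follows from Theorem~\ref{thm.periodic} with $n=2$.
\end{proof}

\end{document}
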